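\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\Fxv}{\F[\ve x]}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the Nullstellensatz for multisets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{{\em Mathematics Subject Classification (MSC2020):}
05E40, 13P10, 41A05.}}

\begin{abstract}
K\'os and R\'onyai carried Alon's combinatorial Nullstellensatz, together
with its nonvanishing criterion, over to grids whose sides are multisets.
We show that both of their theorems, over any field and with arbitrary
multiplicities, can be read off from the expansion of a polynomial into
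Newton products. The only observation needed is that a minimal term of this
expansion produces a nonzero Taylor coefficient at a point of the grid.
The proof uses no Chinese Remainder Theorem, dimension count, interpolation
formula or bound on the number of roots. The same observation yields the
punctured Nullstellensatz, the multiset form of the Alon--F\"uredi covering
theorem, and the theorem of Ball and Serra on zeros of higher order.
\end{abstract}

\section{Introduction}

The combinatorial Nullstellensatz of Alon \cite{Alon} consists of two
statements about a grid $S_1\times\cdots\times S_n$. The first describes
the polynomials that vanish on the grid, and the second recognizes from a
single coefficient that a polynomial is not among them. K\'os and R\'onyai
\cite{KR} proved both statements for grids in which the elements of the
$S_i$ carry multiplicities. The purpose of this note is to give a simpler
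proof of their results.

\medskip

We follow the notation of \cite{KR}. Throughout, $\F$ is a field,
$\Fxv=\F[x_1,\dots,x_n]$, $\N=\{0,1,2,\dots\}$ and $\deg 0=-\infty$.
For $\ve u,\ve w\in\N^n$ we write $\ve u\le\ve w$ if $u_i\le w_i$ for all
$i$, and $\ve u<\ve w$ if $u_i<w_i$ for \emph{all} $i$. We put
$|\ve u|=u_1+\dots+u_n$, $\ve x^{\ve u}=\prod_i x_i^{u_i}$ and
$(\ve x-\ve s)^{\ve u}=\prod_i(x_i-s_i)^{u_i}$.

The Taylor coefficients $f_{\ve u}(\ve s)\in\F$ of $f\in\Fxv$ at
$\ve s\in\F^n$ are defined by
$$ f(\ve x)=\sum_{\ve u\in\N^n}f_{\ve u}(\ve s)(\ve x-\ve s)^{\ve u}. $$
Thus $f_{\ve u}(\ve s)$ is the coefficient of $\ve x^{\ve u}$ in
$f(\ve x+\ve s)$. In particular it is linear in $f$, and
\begin{align}
f_{\ve u}(\ve s)&=0
  &&\text{if $(x_i-s_i)^{u_i+1}$ divides $f$ for some $i$,}\label{zero}\\
f_{\ve u}(\ve s)&=q(\ve s)
  &&\text{if $f=(\ve x-\ve s)^{\ve u}\,q$ with $q\in\Fxv$.}\label{lowest}
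\end{align}

For $i=1,\dots,n$ let $(S_i,m_i)$ be a multiset, that is, a nonempty finite
set $S_i\subseteq\F$ with a positive integer $m_i(s)$ for each $s\in S_i$.
Its size is $d_i=\sum_{s\in S_i}m_i(s)$. Write $\ve d=(d_1,\dots,d_n)$,
$S=S_1\times\dots\times S_n$ and $m(\ve s)=(m_1(s_1),\dots,m_n(s_n))$.
The polynomials that vanish with these multiplicities at one point
$\ve s\in S$, or at all of them, form the ideals
$$ I(\ve s,m(\ve s))=\{f:\ f_{\ve u}(\ve s)=0
   \text{ for all }\ve u<m(\ve s)\},\qquad
   I=\bigcap_{\ve s\in S}I(\ve s,m(\ve s)). $$
Finally, let
$$ g_i=\prod_{s\in S_i}(x_i-s)^{m_i(s)}. $$
By \eqref{zero}, every multiple of $g_i$ lies in $I$, so that
\begin{equation}\label{contain}
(g_1,\dots,g_n)\subseteq I.
\end{equation}

The main theorem of K\'os and R\'onyai is the following. When all
multiplicities are $1$, it gives Theorem~1.1 of \cite{Alon}.

\begin{theorem}[{\cite[Theorem 1]{KR}}]\label{null}
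The ideal $I$ is generated by $g_1,\dots,g_n$. Furthermore, each
$f\in\Fxv$ can be written as
$$ f=r+\sum_{i=1}^n h_ig_i $$
with $r,h_1,\dots,h_n\in\Fxv$, where $\deg h_i\le\deg f-d_i$ and
$\deg_{x_i}r<d_i$ for all $i$. All such representations of $f$ have the
same remainder $r$.
\end{theorem}

Its companion extends the nonvanishing criterion, Theorem~1.2 of
\cite{Alon}.

\begin{theorem}[{\cite[Theorem 6]{KR}}]\label{nonvanish}
Suppose that $\ve x^{\ve t}$ has a nonzero coefficient in $f\in\Fxv$, that
$\deg f=|\ve t|$, and that $\ve t<\ve d$. Then $f\notin I$; that is,
$f_{\ve u}(\ve s)\ne0$ for some $\ve s\in S$ and some $\ve u<m(\ve s)$.
\end{theorem}

Two further results of \cite{KR} will follow at little extra cost. The
second is the multiset form of the punctured Nullstellensatz of Ball and
Serra \cite{BS}.

\begin{corollary}[{\cite[Corollary 3]{KR}}]\label{groebner}
For every term order, $g_1,\dots,g_n$ form a Gr\"obner basis of $I$.
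\end{corollary}

\begin{theorem}[{\cite[Theorem 7]{KR}}]\label{punctured}
Let $D=D_1\times\dots\times D_n$, where
$\emptyset\ne D_i\subseteq S_i$, and put
$$ P=\prod_{i=1}^n\ \prod_{s\in S_i\setminus D_i}(x_i-s)^{m_i(s)}. $$
If $f\in I(\ve s,m(\ve s))$ for all $\ve s\in S\setminus D$, but
$f\notin I$, then the remainder $r$ of $f$ in Theorem~\ref{null} is a
nonzero multiple of $P$, and $\deg f\ge\deg P$.
\end{theorem}

Let us recall the earlier proofs. In \cite{KR}, Theorem~\ref{null} is
obtained by showing that the ideals $I(\ve s,m(\ve s))$ are pairwise
comaximal, computing $\dim\Fxv/I$ by the Chinese Remainder Theorem, and
comparing this with a bound that comes from reduction modulo the $g_i$.
Xu, Kan and Han \cite{XKH} take the same route in a more general setting.
Theorem~\ref{nonvanish} is deduced in \cite{KR} from Theorem~\ref{null},
and a second time by means of divided differences. K\'os, M\'esz\'aros and
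R\'onyai \cite{KMR} prove it from a coefficient formula, after four lemmas
on Hermite interpolation; see also \cite{KNPV} for formulas of this kind.
For ordinary sets, Alon \cite{Alon} combines the reduction with an
induction on $n$ based on counting roots, and Micha{\l}ek \cite{M} has a
short proof of the nonvanishing criterion alone, which divides by one
factor $x_i-a$ at a time and transfers the vanishing hypothesis to the
quotient.

We replace these steps by one change of basis, which in effect performs
all of Micha{\l}ek's divisions at once. The basis consists of the Newton
products. These, and their triangular behaviour at the nodes, of which
Lemma~\ref{key} is a form, are classical in interpolation theory: see
\cite{dB} for one variable and \cite{DF,GM,Sauer} for several. The divided
difference $f[S]$ studied in \cite{KR} is one of the coefficients in this
basis. What we add is the remark that none of the coefficients has to be
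computed. Once the whole of $f$ is expanded, and not only its remainder,
the generators of $I$, the degree bounds, the uniqueness of $r$ and the
nonvanishing criterion can all be seen from the set of indices that occur.

Section~2 contains the proofs, which use nothing beyond \eqref{zero},
\eqref{lowest} and \eqref{contain}. In Section~3 we apply the same lemma
to hyperplane coverings and to zeros of higher order.

\section{Proofs of Theorems~\ref{null}, \ref{nonvanish},
and~\ref{punctured}}

List the elements of $(S_i,m_i)$, with their repetitions and in any order,
as $a_{i,1},\dots,a_{i,d_i}$, and continue the list periodically. The
\emph{Newton product} of index $\ve k\in\N^n$ is
$$ N_{\ve k}=\prod_{i=1}^n
   (x_i-a_{i,1})(x_i-a_{i,2})\cdots(x_i-a_{i,k_i}). $$
It equals $\ve x^{\ve k}$ plus a linear combination of proper divisors of
$\ve x^{\ve k}$. By induction on $|\ve w|$, each monomial $\ve x^{\ve w}$
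is therefore a linear combination of the $N_{\ve k}$ with
$\ve k\le\ve w$. So every $f\in\Fxv$ has an expansion
\begin{equation}\label{newton}
f=\sum_{\ve k\in K}c_{\ve k}N_{\ve k},\qquad 0\ne c_{\ve k}\in\F,
\end{equation}
in which \emph{$\ve x^{\ve k}$ divides a monomial of $f$ for every
$\ve k\in K$}.

\begin{lemma}\label{key}
Let $\ve k$ be a minimal element of $K$ with respect to $\le$. Put
$s_i=a_{i,k_i+1}$, and let $u_i$ be the number of occurrences of $s_i$
among $a_{i,1},\dots,a_{i,k_i}$. Then $f_{\ve u}(\ve s)\ne0$. If
$\ve k<\ve d$, then moreover $\ve u<m(\ve s)$.

Consequently, if $K$ contains any index $<\ve d$, then $f\notin I$.
\end{lemma}

\begin{proof}
By the choice of $\ve u$ we have $N_{\ve k}=(\ve x-\ve s)^{\ve u}q$ with
$q(\ve s)\ne0$. By minimality, any other $\ve j\in K$ has $j_i>k_i$ for
some $i$, and then $(x_i-s_i)^{u_i+1}$ divides $N_{\ve j}$. Now
\eqref{zero} and \eqref{lowest} give
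$$ f_{\ve u}(\ve s)=c_{\ve k}\,q(\ve s)\ne0. $$
The element $s_i$ occurs $u_i+1$ times among
$a_{i,1},\dots,a_{i,k_i+1}$, so $k_i<d_i$ implies $u_i<m_i(s_i)$. For the
last claim, take a minimal element of $K$ below the given index.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{null}]
Let $r$ be the sum of the terms of \eqref{newton} with $\ve k<\ve d$; then
$\deg_{x_i}r<d_i$ for all $i$. Each remaining term has $k_i\ge d_i$ for
some $i$, so it is $g_i$ times a polynomial of degree
$|\ve k|-d_i\le\deg f-d_i$. Collecting these terms gives the required
representation. If $f\in I$, then $r$ is an empty sum by
Lemma~\ref{key}. Hence equality holds in \eqref{contain}.

The difference of two remainders of $f$ lies in $I$, by \eqref{contain}.
All its monomials have exponent $<\ve d$, so all indices in its expansion
\eqref{newton} are $<\ve d$. By Lemma~\ref{key} there are no such indices,
and the difference is $0$.
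\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonvanish}]
The monomial $\ve x^{\ve t}$ occurs in $N_{\ve k}$ for some $\ve k\in K$.
Thus $\ve x^{\ve t}$ divides $\ve x^{\ve k}$, which divides a monomial of
$f$. Since $\deg f=|\ve t|$, this forces $\ve k=\ve t$. So $K$ contains an
index $<\ve d$, and $f\notin I$ by Lemma~\ref{key}.
\end{proof}

This completes the proof of the two main results. We turn to the
supplements.

\begin{remark}\label{lason}
The hypothesis $\deg f=|\ve t|$ served only to ensure that $\ve x^{\ve t}$
divides no other monomial of $f$. Theorem~\ref{nonvanish} therefore holds
under this weaker assumption. This is known from Laso\'n \cite{L} for sets
and from Batzaya and Bayarmagnai \cite{BB} for multisets.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{groebner}]
In any term order, the leading monomial $\ve x^{\ve t}$ of a nonzero
$f\in I$ divides no other monomial of $f$. By Remark~\ref{lason} we have
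$t_i\ge d_i$ for some $i$. Hence $\ve x^{\ve t}$ is divisible by
$x_i^{d_i}$, the leading monomial of $g_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{punctured}]
Arrange each list $a_{i,1},\dots,a_{i,d_i}$ so that the entries outside
$D_i$ come first, and let $e_i$ be their number. Then $P=N_{\ve e}$. Let
$c_{\ve j}N_{\ve j}$ be a term of $r$, so that $\ve j\in K$ and
$\ve j<\ve d$, and take a minimal element $\ve k\le\ve j$ of $K$. The
point $\ve s$ of Lemma~\ref{key} satisfies $f\notin I(\ve s,m(\ve s))$, so
it lies in $D$. Thus $a_{i,k_i+1}\in D_i$ for all $i$, whence
$\ve e\le\ve k\le\ve j$ and $P$ divides $N_{\ve j}$. It follows that $P$
divides $r$. Finally, $r\ne0$ because $f\notin I$, and so
$\deg f\ge\deg r\ge\deg P$.
\end{proof}

\begin{remark}
We have never divided by an element of $\F$. The field axioms were needed
only for $c_{\ve k}\,q(\ve s)\ne0$, where $q(\ve s)$ is a product of
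differences $s_i-a$ with $a\in S_i\setminus\{s_i\}$. The proofs of
Theorems~\ref{null} and~\ref{nonvanish} are thus valid without change over
any commutative ring in which no difference of two distinct elements of
the same $S_i$ is a zero divisor. For earlier results over rings see
\cite{KMR,M,XKH}.
\end{remark}

\begin{remark}
It is noted in \cite{KR} that $r$ and the $h_i$ can be taken over any
subring $R$ of $\F$ containing the coefficients of $f$ and of the $g_i$.
To see this here, write $k_i=p_id_i+v_i$ with $0\le v_i<d_i$, and use
$\prod_i x_i^{v_i}g_i^{p_i}$ instead of $N_{\ve k}$ in the existence part
of the proof of Theorem~\ref{null}. This product is $\ve x^{\ve k}$ plus
an $R$-linear combination of proper divisors of $\ve x^{\ve k}$, and it is
divisible by $g_i$ when $k_i\ge d_i$. Nothing else was used in that part.
\end{remark}

\section{Applications}

Lemma~\ref{key} names the point and the order at which $f$ fails to
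vanish. We use this information to reprove two known results.

\subsection{Covering cubes}

The following bound is due to Alon and F\"uredi \cite{AF} for sets, and to
K\'os and R\'onyai \cite[Section~3.1]{KR} for multisets. We use the same
polynomial as in \cite{KR}.

\begin{theorem}
Assume that $0\in S_i$ and $m_i(0)=1$ for all $i$. Consider a family of
hyperplanes of $\F^n$ that avoids $\ve0$ and has at least
$|m(\ve s)|-n+1$ members through each $\ve s\in S\setminus\{\ve0\}$. Then
the family has at least $|\ve d|-n$ members.
\end{theorem}

\begin{proof}
We may assume that the family is finite. Let $f$ be the product of the
linear polynomials defining its members. For
$\ve s\in S\setminus\{\ve0\}$ we have $f_{\ve u}(\ve s)=0$ whenever
$|\ve u|\le|m(\ve s)|-n$, in particular whenever $\ve u<m(\ve s)$.
Choose the lists so that $a_{i,d_i}=0$. Since $f(\ve0)\ne0$ while
$g_i(0)=0$, the set $K$ contains an index $<\ve d$, and hence a minimal
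element $\ve k<\ve d$. The point $\ve s$ of Lemma~\ref{key} can only be
$\ve0$. Therefore $k_i=d_i-1$ for all $i$, and
$\deg f\ge|\ve k|=|\ve d|-n$.
\end{proof}

\subsection{The Ball--Serra theorem on zeros of higher order}

Ball and Serra \cite[Theorem~3.1]{BS} described the polynomials that have
a zero of order at least $t$ at each point of an ordinary grid. Their
theorem is the case $m_i\equiv1$ of the next statement, while the case
$t=1$ gives the first assertion of Theorem~\ref{null}. For earlier common
generalizations of the two results see \cite[Section~5]{XKH} and the
references there.

\begin{theorem}
Let $t$ be a positive integer. Suppose that $f_{\ve u}(\ve s)=0$ for all
$\ve s\in S$ and $\ve u\in\N^n$ with
$\sum_i\lfloor u_i/m_i(s_i)\rfloor<t$. Then
$$ f=\sum_{\ve v\in\N^n,\ |\ve v|=t}h_{\ve v}\,g_1^{v_1}\cdots g_n^{v_n} $$
for some $h_{\ve v}\in\Fxv$ with $\deg h_{\ve v}\le\deg f-\sum_iv_id_i$.
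\end{theorem}

\begin{proof}
Let $\ve k$ be minimal in $K$, take $\ve s$ and $\ve u$ from
Lemma~\ref{key}, and put $p_i=\lfloor k_i/d_i\rfloor$. The sequence
$a_{i,1},\dots,a_{i,k_i}$ consists of $p_i$ full periods and a possibly
empty part of the next one. That part lacks at least one copy of $s_i$,
namely $a_{i,k_i+1}$. Hence $\lfloor u_i/m_i(s_i)\rfloor=p_i$, and
$f_{\ve u}(\ve s)\ne0$ gives $\sum_ip_i\ge t$. Since $\prod_ig_i^{p_i}$
divides $N_{\ve k}$, so does $\prod_ig_i^{v_i}$ for some $\ve v$ with
$|\ve v|=t$. Every term of \eqref{newton} is a multiple of $N_{\ve k}$ for
some minimal $\ve k\in K$, and has degree at most $\deg f$. Collecting the
terms according to $\ve v$ finishes the proof.
\end{proof}

\end{document}
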